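# Singularity of Cannon–Thurston measures from Birkhoff's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed hyperbolic 3-manifold that fibers over the circle. Hamenstädt proved that the Cannon–Thurston image of a measure class induced by a geodesic current is singular to every totally ergodic $\pi_1(M)$-invariant measure class on the sphere. We give a short proof that uses only the existence of the Cannon–Thurston map and Birkhoff's ergodic theorem. It produces one explicit Borel set that separates all these measures at once.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$ be a closed hyperbolic 3-manifold that fibers over the circle. Give the fiber any hyperbolic structure $S=\Gamma_0\backslash\mathbb H^2$. The group $\Gamma_0$ is the kernel of a surjective homomorphism $\chi:\Gamma\to\mathbb Z$. Let $F:S^1\to S^2$ be the Cannon–Thurston map.

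A *geodesic current* is a $\Gamma_0$-invariant Radon measure on $(S^1\times S^1)\setminus\Delta$, where $\Delta$ is the diagonal. A $\Gamma_0$-quasi-invariant probability measure $\mu$ on $S^1$ is *induced by a current* if, off the diagonal, $\mu\times\mu$ has the same null sets as some geodesic current. A $\Gamma$-quasi-invariant measure is *totally ergodic* if it is ergodic under every finite index subgroup of $\Gamma$.

**Theorem 1** (Hamenstädt [Ha, Theorem 2]). *If $\mu$ is induced by a current, then $F_*\mu$ is singular to every $\Gamma$-quasi-invariant, totally ergodic measure on $S^2$.*

### Previous work

For the Lebesgue measures on $S^1$ and $S^2$, singularity goes back to Tukia [Tu]. Gadre, Maher, Pfaff and Uyanik [GMPU] proved it for stationary measures of random walks on $\Gamma_0$ and $\Gamma$ with finite exponential moment. Kim and Zimmer [KZ, Corollary 1.6] weakened this to finite first moment in $\mathbb H^3$, as part of a much more general theorem about pairs of random walks. These results do not cover general currents or general totally ergodic measures.

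The only proof of Theorem 1 that I know of is in [Ha]. It has two main steps.

1. The monodromy, acting on $S^1$, sends $\mu$ to a measure singular to $\mu$. This uses the Hopf argument, the invariant laminations of a pseudo-Anosov map, Bonahon's intersection form, and the characterization of measured laminations among currents.
2. The map $F$ is injective almost everywhere. This uses the description of the fibers of $F$ by laminations, and a proof that endpoints of simple geodesics form a null set.

### What is new

Our proof needs neither step and none of the tools just listed. Its two inputs, stated in Section 2, are both also used in [Ha]. We prove the following sharper statement, which immediately implies Theorem 1.

**Theorem 2.** *There is a single Borel set $E\subset S^2$ with the following properties.*

**(a)** *$\eta(E)=0$ for every $\Gamma$-quasi-invariant measure $\eta$ on $S^2$ that is ergodic under the index two subgroup $\chi^{-1}(2\mathbb Z)$.*

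**(b)** *$F_*\mu(E)=1$ for every $\mu$ induced by a current.*

No ergodicity of $\mu$ is assumed or used. Section 4, which is not needed for Theorems 1 and 2, shows that the same set $E$ also works for stationary measures on $S^1$, under the moment condition of [KZ] and with no symmetry assumption.

The idea is as follows. In the infinite cyclic cover of $M$, a ray to an $F_*\mu$-typical point spends a positive fraction of its time near the fiber. Any such ray has a most visited level, which is an integer. The parity of that integer is invariant under $\chi^{-1}(2\mathbb Z)$ and is reversed by the rest of $\Gamma$.

Using the time spent near a fiber to distinguish measures is the idea of [GMPU]; see also [GH]. Applying the ergodic theorem to the distance from a bi-infinite geodesic is a known device for random walks [Ka, Ti, KZ]. The index two subgroup appears in [Ha]. The new ingredient is the most visited level (Lemma 3), which removes the need to know anything about $\eta$-typical geodesics.

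## 2. The two inputs

Lift the smooth inclusion $S\to M$ to a $\Gamma_0$-equivariant map $\iota:\mathbb H^2\to\mathbb H^3$. It is Lipschitz because $S$ is compact. Fix $b\in\mathbb H^2$ and put $o=\iota(b)$. All geodesics have unit speed.

**(CT)** (Cannon–Thurston [CT]). *The map $\iota$ extends continuously to a map $\mathbb H^2\cup S^1\to\mathbb H^3\cup S^2$.*

By definition, $F:S^1\to S^2$ is the boundary map of this extension. It is the only continuous equivariant surjection $S^1\to S^2$, so it is the map considered in [Ha]. Indeed, any such map sends the attracting fixed point of each $g\in\Gamma_0\setminus\{1\}$ in $S^1$ to that of $g$ in $S^2$, and these points are dense in $S^1$.

**(B)** (Birkhoff). *Let $\sigma:X\to X$ preserve a finite measure $m$, and let $D:X\to[0,\infty]$ be measurable. For almost every $v$ with $D(v)<\infty$, there are integers $0<k_1<k_2<\cdots$ such that $k_j=O(j)$ and $\sup_j D(\sigma^{k_j}v)<\infty$.*

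To deduce this from the usual ergodic theorem, fix $N\in\mathbb N$, put $A=\{D\le N\}$, and let $f$ be the limit of the Birkhoff averages of $1_A$. The set $Z=\{f=0\}$ is invariant, so $m(A\cap Z)=\int_Z f\,dm=0$. Hence, for almost every $v\in A$, the successive return times $k_j$ to $A$ satisfy $j/k_j\to f(v)>0$. Now take the union over $N$.

## 3. Proof of Theorem 2

Call $z\in S^2$ *frequent* if there are a geodesic ray $r$ ending at $z$, distinct elements $g_1,g_2,\ldots$ of $\Gamma_0$, and times $s_j\ge 0$ such that
$$
s_j=O(j)\qquad\text{and}\qquad \sup_j d(g_jo,r(s_j))<\infty .
$$

**Lemma 3.** *There are a $\Gamma$-invariant Borel set $E\subset S^2$ containing all frequent points and a Borel function $H:E\to\mathbb Z$ such that*
$$
H(\gamma z)=H(z)+\chi(\gamma)\qquad(\gamma\in\Gamma,\ z\in E).
$$

*Proof.* For integers $R\ge1$ and $n$, define a function on $\mathbb H^3$ by
$$
u_{R,n}(p)=\sum_{\gamma\in\chi^{-1}(n)}\max\{0,\;R-d(p,\gamma o)\}.
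$$
Since $\Gamma$ is discrete, there is a bound $N_R$, independent of $p$, on the number of $\gamma\in\Gamma$ with $d(p,\gamma o)<R$. So each $u_{R,n}$ is Lipschitz, and $\sum_n u_{R,n}\le RN_R$.

For $z\in S^2$, choose a ray $r$ ending at $z$ and put
$$
a_{R,n}(z)=\liminf_{T\to\infty,\ T\in\mathbb N}\ \frac1T\int_0^T u_{R,n}(r(s))\,ds .
$$
After a time shift, the distance between two rays ending at $z$ tends to zero. As $u_{R,n}$ is bounded and Lipschitz, $a_{R,n}(z)$ does not depend on $r$. Using rays from $o$ exhibits $a_{R,n}$ as a lower limit of continuous functions, so it is Borel. Fatou's lemma and the identity $u_{R,n+\chi(\gamma)}(\gamma p)=u_{R,n}(p)$ give
$$
\sum_{n\in\mathbb Z} a_{R,n}(z)\le RN_R,
\qquad
a_{R,n+\chi(\gamma)}(\gamma z)=a_{R,n}(z). \tag{1}
$$

Set
$$
E=\{z\in S^2:\ a_{R,n}(z)>0\text{ for some }R,n\}.
$$
For $z\in E$, take the least $R$ for which the sequence $(a_{R,n}(z))_{n\in\mathbb Z}$ is not identically zero. This sequence is nonnegative and summable, so it attains its maximum on a finite nonempty set of indices. Let $H(z)$ be the least of them. Then $E$ and $H$ are Borel. By (1), $E$ is $\Gamma$-invariant and $H(\gamma z)=H(z)+\chi(\gamma)$.

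Finally, let $z$ be frequent. Choose $C>0$ and an integer $R$ with $s_j\le Cj$ and $d(g_jo,r(s_j))\le R-2$ for all $j$. The summand of $u_{R,0}(r(s))$ indexed by $g_j$ is at least $1$ for $s\in[s_j,s_j+1]$. The $g_j$ are distinct, so these contributions add up, and
$$
\int_0^T u_{R,0}(r(s))\,ds\ \ge\ \lfloor (T-1)/C\rfloor .
$$
Thus $a_{R,0}(z)\ge 1/C$, and $z\in E$. ∎

**Lemma 4.** *Let $\nu$ be any geodesic current. For $\nu$-almost every $(x,y)$ with $F(x)\ne F(y)$, the point $F(y)$ is frequent.*

*Proof.* For $v\in T^1\mathbb H^2$, let $c_v$ be the geodesic with initial vector $v$, and let $v^\pm=c_v(\pm\infty)$. If $F(v^-)\neq F(v^+)$, let $\ell_v$ be the geodesic in $\mathbb H^3$ from $F(v^-)$ to $F(v^+)$, and put
$$
D(v)=d\big(\iota(c_v(0)),\,\ell_v\big).
$$
Otherwise put $D(v)=\infty$. The function $D$ is Borel and $\Gamma_0$-invariant, so it descends to $T^1S$.

The measure $\nu\times ds$ on $T^1\mathbb H^2\cong\big((S^1\times S^1)\setminus\Delta\big)\times\mathbb R$ descends to a measure on $T^1S$ that is invariant under the geodesic flow. It is finite because $\nu$ is Radon and $T^1S$ is compact.

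Let $\delta$ be the diameter of $S$, and apply (B) to the time-$3\delta$ map of the flow. For almost every $v$ with $F(v^-)\ne F(v^+)$, we obtain points
$$
p_j=c_v(3\delta k_j),\qquad 0<k_1<k_2<\cdots,\qquad k_j=O(j),
$$
whose images $\iota(p_j)$ stay within bounded distance of $\ell_v$. Parametrize $\ell_v$ and choose $s_j\in\mathbb R$ with $d(\iota(p_j),\ell_v(s_j))$ bounded. Since $\iota$ is Lipschitz, $|s_j|=O(j)$. By (CT), $\iota(p_j)\to F(v^+)$, so $s_j\to+\infty$.

Choose $g_j\in\Gamma_0$ with $d(g_jb,p_j)\le\delta$. The $g_j$ are distinct, because the $p_j$ are at least $3\delta$ apart. The points $g_jo=\iota(g_jb)$ stay within bounded distance of $\iota(p_j)$, and hence of $\ell_v(s_j)$. Discarding the finitely many $j$ with $s_j<0$, we see that $F(v^+)$ is frequent.

This holds for $(\nu\times ds)$-almost every $v$ with $F(v^-)\ne F(v^+)$, which proves the lemma. ∎

*Proof of Theorem 2.* Let $E$ and $H$ be as in Lemma 3.

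(a) The sets $\{H\text{ even}\}$ and $\{H\text{ odd}\}$ partition $E$, and each is invariant under $\chi^{-1}(2\mathbb Z)$. By ergodicity, one of them is $\eta$-null. Any $\gamma$ with $\chi(\gamma)=1$ exchanges them, so by quasi-invariance both are null.

(b) The group $\Gamma_0$ fixes no point of $S^2$, since stabilizers of such points in $\operatorname{Isom}(\mathbb H^3)$ are solvable and $\Gamma_0$ is not. So the $\Gamma_0$-quasi-invariant probability measure $\lambda=F_*\mu$ is not a point mass. By Lemmas 3 and 4 and Fubini's theorem,
$$
0=(\mu\times\mu)\{(x,y):F(x)\ne F(y),\ F(y)\notin E\}
=\int_{S^2\setminus E}\lambda\big(S^2\setminus\{z\}\big)\,d\lambda(z). \tag{2}
$$
The integrand is everywhere positive, so $\lambda(S^2\setminus E)=0$. ∎

This completes the proof of Theorem 1.

## 4. Stationary measures

In [Ha], the statement about random walks is deduced from Theorem 1, using a theorem of Kaimanovich that supplies a current for symmetric walks. Our argument applies to random walks directly.

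We use the following standard fact [Ka]. If the support of a probability measure $\kappa$ on $\Gamma_0$ generates $\Gamma_0$ as a group, then the $\kappa$-random walk almost surely converges to a point of $S^1$, and the law of the limit is the unique $\kappa$-stationary probability measure on $S^1$.

**Proposition 5.** *Suppose that the support of $\kappa$ generates $\Gamma_0$ as a group and that $\sum_g\kappa(g)\,d(o,go)<\infty$. Let $\mu$ be the $\kappa$-stationary measure on $S^1$. Then $F_*\mu(E)=1$. In particular, $F_*\mu$ is singular to every $\Gamma$-quasi-invariant, totally ergodic measure on $S^2$.*

The moment condition is measured in $\mathbb H^3$. It follows from finite first moment for a word metric on $\Gamma_0$.

*Proof.* Let $h=(h_i)_{i\in\mathbb Z}$ be independent elements with law $\kappa$. Define $w_0=1$ and $w_i=w_{i-1}h_i$ for all $i\in\mathbb Z$. Almost surely, $w_ib$ converges to a point $x\in S^1$ as $i\to-\infty$ and to a point $y\in S^1$ as $i\to+\infty$. These limits are independent, and $y$ has law $\mu$.

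If $F(x)\ne F(y)$, let $\ell$ be the geodesic from $F(x)$ to $F(y)$, and put
$$
D(h)=d(o,\ell)+\#\{i:w_i=1\}.
$$
This is finite, because the path converges to the boundary in both directions. Otherwise put $D(h)=\infty$. The shift $(\sigma h)_i=h_{i+1}$ preserves $\kappa^{\mathbb Z}$, and when $F(x)\ne F(y)$ we have
$$
D(\sigma^kh)=d(w_ko,\ell)+\#\{i:w_i=w_k\}.
$$

By (B), almost surely on the event $F(x)\ne F(y)$, there are increasing times $k_j=O(j)$ such that $d(w_{k_j}o,\ell)$ is bounded and the sequence $(w_{k_j})$ has bounded multiplicities. Deleting repetitions therefore preserves $k_j=O(j)$ and makes the elements $g_j=w_{k_j}$ distinct.

Choose $s_j$ with $d(g_jo,\ell(s_j))$ bounded. The strong law of large numbers gives
$$
d(o,w_ko)\le\sum_{i=1}^k d(o,h_io)=O(k),
$$
so $|s_j|=O(j)$. By (CT), $g_jo\to F(y)$, so $s_j\to+\infty$. Hence $F(y)$ is frequent and lies in $E$.

Thus the event $\{F(x)\ne F(y),\ F(y)\notin E\}$ has probability zero. The law of $F(x)$ is stationary for the measure $g\mapsto\kappa(g^{-1})$. It is not a point mass, since that point would be fixed by $\Gamma_0$. By independence and Fubini's theorem, as in (2), $F(y)\in E$ almost surely. ∎
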